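\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemm}[definition]{Lemma}
\newtheorem{fact}[definition]{Fact}
\newtheorem{coro}[definition]{Corollary}
\newtheorem{notation}[definition]{Notation}
\newtheorem{remark}[definition]{Remark}
\newenvironment{defi}{\begin{definition}\rm}{\end{definition}}
\newenvironment{nota}{\begin{notation}\rm}{\end{notation}}
\newenvironment{rema}{\begin{remark}\rm}{\end{remark}}
\newenvironment{proo}{{\flushleft\it Proof.}}{\hfill$\square$\vspace{2mm}}

\newcommand{\p}{\mathbb{P}}
\newcommand{\pu}{{\mathbb{P}^1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
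\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\At}{{\rm At}}
\newcommand{\End}{{\rm End}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\ev}{{\rm ev}}

\begin{document}

\title{On the tangent bundle of homogeneous spaces\\ along rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the splitting type of the tangent bundle of a rational homogeneous
space along a general rational curve of large degree. In Picard number one and
dimension $n$, this splitting is balanced in every degree $d\geq n^4$, unless
the space is Hermitian symmetric of rank at least two. In higher Picard number
the answer is read from a chain of parabolic subgroups. The proof compares the
generic splitting with the holonomy group, and it also applies to Fano
manifolds of Picard number one with stable tangent bundle.
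\end{abstract}

\section{Introduction}

In this paper we consider a complex rational homogeneous space $X=G/P$ of
dimension $n$ and a general morphism $f:\pu\to X$ of a given degree, and we look
for the integers $a_1\leq\cdots\leq a_n$ such that
$$f^*T_X\simeq\cO(a_1)\oplus\cdots\oplus\cO(a_n).$$
Knowing them amounts to knowing, for every $m$, the dimension of the set of
$m$-tuples $(f(t_1),\dots,f(t_m))$, where the $t_i$ are fixed distinct points of
$\pu$. The naive parameter count gives these dimensions for all $m$ exactly when
$f^*T_X$ is \emph{balanced}, that is, when $a_n-a_1\leq1$.

The bundle is balanced for projective spaces, see L.~Ramella \cite{ramella}. For
Grassmannians it is the tensor product of two balanced bundles, see S.~Mandal
\cite{mandal}, and it is unbalanced in infinitely many degrees. More generally,
for a Hermitian symmetric space the tangent bundle is associated with a
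representation of a Levi subgroup, and its splitting type follows from the
description of the generic Levi bundle used by C.~Woodward \cite{woodward}.
Hypersurfaces were studied by L.~Mioranci \cite{mioranci}. For arbitrary
varieties, B.~Lehmann and E.~Riedl \cite{LR} showed that the Harder-Narasimhan
filtration of $T_X$ governs the $a_i$ asymptotically, in suitable families of
curves of large degree. Such estimates determine the $a_i$ only up to an error,
and the example of Grassmannians shows that this error need not disappear.

We determine the $a_i$ exactly in large degree. In Picard number one, the
Hermitian symmetric spaces turn out to be the only exceptions to the parameter
count:

\begin{theo}
\label{theo-un}
Let $X$ be a rational homogeneous space of Picard number one and dimension $n$.
Assume that $X$ is not isomorphic to a Hermitian symmetric space of rank at
least two. Then $f^*T_X$ is balanced for a general morphism $f:\pu\to X$ of any
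degree $d\geq n^4$.
\end{theo}

The excluded spaces are unbalanced in infinitely many degrees, and we recall
their splitting types in Proposition \ref{prop-sym}. As a consequence of Theorem
\ref{theo-un} we get, for $m$ large, the least degree of a map sending $m$ given
points of $\pu$ to $m$ general points of $X$ (see Corollary \ref{coro-points}).
Homogeneity is not essential in Picard number one: we prove the same statement
for Fano manifolds with stable tangent bundle, for families of free curves whose
evaluation map has irreducible general fibre (see Theorem \ref{theo-fano}).

In Section \ref{section-general} we deal with an arbitrary Picard number. The
cone of curves is covered by finitely many explicit chambers, indexed by chains
of parabolic subgroups. We compute the splitting type for every class in an
explicit translate of each chamber (see Theorem \ref{theo-general}).

As in \cite{LR}, our first tool is the Grauert-M\"ulich argument, in the form
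given for rational curves by A.~Patel, E.~Riedl and D.~Tseng \cite{PRT}. We
apply it to the Atiyah bundle of $T_X$ rather than to $T_X$. An estimate with
bounded error for the former gives an exact answer for the latter, provided that
all quotients of the Atiyah bundle have positive degree. This last condition is
a statement about holonomy. Holonomy groups of stable bundles were related to
restrictions to complete intersection curves by V.~Balaji and J.~Koll\'ar
\cite{BK}. The loci of curves where the splitting is not generic are the subject
of \cite{LRT}.

Some lower bound on the degree is needed, since the tangent bundle is balanced
on lines only for projective spaces. We do not expect $n^4$ to be the best
bound. We do not determine the splitting type in the finitely many smaller
degrees, nor, in higher Picard number, close to the walls of the chambers.

\tableofcontents

\section{Generic splitting types}

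In this section $X$ is a smooth complex projective variety of dimension $n$.

\subsection{First definitions}

A morphism $f:\pu\to X$ is \emph{free} if $f^*T_X$ is globally generated. The
scheme of free morphisms is smooth, with tangent space $H^0(f^*T_X)$ at $f$. If
$\cM$ is one of its components, the evaluation map $\ev:\cM\times\pu\to X$ is
smooth, and a general member of $\cM$ avoids any given closed subset of
codimension at least two (see \cite[Section II.3]{kollar}).

\begin{defi}
(\i) A \emph{good family} is an irreducible component $\cM$ of the scheme of
free morphisms such that the general fibre of $\ev$ is irreducible.

(\i\i) The bundle $\bigoplus_{j=1}^r\cO(a_j)$ on $\pu$, with
$a_1\leq\cdots\leq a_r$, has a \emph{gap} if $a_{j+1}-a_j\geq2$ for some $j$.
\end{defi}

If a bundle of rank $r$ has no gap, then each $a_j$ differs from the slope by at
most $r-1$.

When $X=G/P$, with $G$ semisimple, we say that a class
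$\beta\in H_2(X,\mathbb R)$ is \emph{effective} if it is non negative on all nef
line bundles. For $\beta$ integral and effective, we denote by $\cM_\beta$ the
scheme of morphisms $\pu\to X$ of class $\beta$.

\begin{fact}
\label{fact-good}
If $X=G/P$, then $\cM_\beta$ is a good family.
\end{fact}

\begin{proo}
All morphisms are free, and $\cM_\beta$ is non empty and irreducible by
\cite{thomsen} or \cite{KP}. The map $\ev$ is $G$-equivariant, so that
$\cM_\beta\times\pu=G\times_PZ$, where $Z$ is the fibre over the base point. As
$P$ is connected, it preserves each irreducible component of $Z$. Therefore $Z$
is irreducible.
\end{proo}

\subsection{Gaps come from subsheaves}

The following lemma is the Grauert-M\"ulich argument, see
\cite[Section II.2.1]{OSS} and \cite{PRT}. We include the short proof.

\begin{lemm}
\label{lemm-gap}
Let $\cM$ be a good family and let $E$ be a vector bundle on $X$. Assume that
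for $f$ general in $\cM$ we have $f^*E=A\oplus B$, where the summands of $A$
have degree at least $a+1$ and those of $B$ have degree at most $a-1$. Then
there is a saturated subsheaf $E'\subset E$ such that $f^*E'=A$ and
$f^*(E/E')\simeq B$ for $f$ general.

If $X=G/P$ and $E$ is homogeneous, then $E'$ is a homogeneous subbundle.
\end{lemm}

\begin{proo}
Let $\cM^\circ\subset\cM$ be the open subset where $f^*E$ has the generic
splitting type. The subbundle $A$ is a term of the Harder-Narasimhan filtration
of $f^*E$. These subbundles therefore form a subbundle $\cA\subset\ev^*E$ over
$\cM^\circ\times\pu$.

Let $T_\ev$ be the relative tangent bundle of $\ev$. On $\{f\}\times\pu$ we have
an exact sequence
$$0\to M_f\to T_\ev\to T_\pu\to0,\qquad
M_f=\ker\big(H^0(f^*T_X)\otimes\cO\to f^*T_X\big).$$
Since $f$ is free, $M_f$ is a sum of copies of $\cO(-1)$. Hence all summands of
$T_\ev$ on this curve have degree at least $-1$.

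Over a point $x\in X$, the subbundle $\cA$ defines a map from the fibre of $\ev$
to a Grassmannian of $E_x$. The differentials of these maps give a morphism
$T_\ev\to\mathcal Hom(\cA,\ev^*E/\cA)$. On $\{f\}\times\pu$ the summands of the
target have degree at most $-2$, so this morphism vanishes. The general fibre of
$\ev$ is smooth and irreducible, thus $\cA$ is constant along it. It follows
that $\cA$ descends to a subbundle of $E$ over a dense open subset of $X$. Let
$E'$ be its saturated extension.

The sheaf $E/E'$ is locally free outside a subset of codimension at least two,
which a general curve avoids. For such a curve, $f^*E'$ and $A$ are two
subbundles of $f^*E$ which agree generically, so they are equal. In the
homogeneous case $\cA$ is $G$-equivariant. Then $E'$ is $G$-stable, and hence a
subbundle.
\end{proo}

\subsection{A criterion for rigidity}

Let $K\subset GL_r$ be a connected reductive subgroup and let $\cP$ be a
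principal $K$-bundle on $X$. We denote by $\ad(\cP)$ the adjoint bundle, and by
$\At(\cP)=T_\cP/K$ the Atiyah bundle \cite{atiyah}. The \emph{Atiyah class} of
$\cP$ is the class in $H^1(X,\Omega_X\otimes\ad(\cP))$ of the extension
\begin{equation}
\label{eq-atiyah}
0\to\ad(\cP)\to\At(\cP)\to T_X\to0.
\end{equation}

\begin{defi}
A principal $K$-bundle on $\pu$ is \emph{rigid} if its adjoint bundle has no
$H^1$.
\end{defi}

\begin{rema}
\label{rema-rigid}
By Grothendieck's theorem \cite{grothendieck}, a $K$-bundle on $\pu$ is given by
a cocharacter $\lambda$ of $K$, unique up to conjugation. It is rigid if and
only if $|\langle\alpha,\lambda\rangle|\leq1$ for all roots $\alpha$ of $K$.
Each class of cocharacters modulo the coroot lattice contains exactly one Weyl
orbit with this property. So there is exactly one rigid bundle of each
topological type. For $K=GL_r$, rigid means balanced.
\end{rema}

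\begin{lemm}
\label{lemm-ks}
Let $f$ be general in a component $\cM$ of the scheme of free morphisms. Then
the map $H^1(f^*\ad(\cP))\to H^1(f^*\At(\cP))$ is injective.
\end{lemm}

\begin{proo}
We have to show that the connecting map
$H^0(f^*T_X)\to H^1(f^*\ad(\cP))$ of (\ref{eq-atiyah}) vanishes. It is the
Kodaira-Spencer map at $f$ of the family $\ev^*\cP$ of $K$-bundles on $\pu$.

Let $E$ be the vector bundle of rank $r$ associated with $\cP$. Since $K$ is
reductive, $\ad(\cP)$ is a direct summand of $\End(E)$. It is thus enough to
prove that the Kodaira-Spencer map of $\ev^*E$ vanishes at $f$. In a
neighbourhood of $f$ the splitting type is constant and $\cM$ is reduced. By
cohomology and base change, the identity of $f^*E$ extends near $f$ to an
isomorphism from the constant family to $\ev^*E$. The result follows.
\end{proo}

\begin{prop}
\label{prop-criterion}
Assume that $r\leq n$, and let $\cM$ be a good family. If every non zero torsion
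free quotient of $\At(\cP)$ has degree at least $n^4$ on the curves of $\cM$,
then $f^*\cP$ is rigid for $f$ general in $\cM$.

If $X=G/P$ and $\cP$ is homogeneous, it is enough to test the homogeneous
quotient bundles.
\end{prop}

\begin{proo}
Write $f^*\At(\cP)=\bigoplus\cO(b_j)$ with $b_1\leq b_2\leq\cdots$. If $f^*\cP$
is not rigid, then $b_1\leq-2$ by Lemma \ref{lemm-ks}. Let $\rho$ be the largest
integer such that $B=\bigoplus_{j\leq\rho}\cO(b_j)$ has no gap. Either $B$ is
the whole bundle, or Lemma \ref{lemm-gap} applies. In both cases $B\simeq f^*N$
for a torsion free quotient $N$ of $\At(\cP)$, which is homogeneous if $\cP$ is.

For $j\leq\rho$ we have $b_j\leq j-3$, so that
$$\deg f^*N\leq\frac{\rho(\rho-5)}2.$$
Now $1\leq\rho\leq n^2+n$, and
$2n^4-(n^2+n)(n^2+n-5)=n^4-2n^3+4n^2+5n$ is positive. We get $\deg f^*N<n^4$,
contrary to the hypothesis.
\end{proo}

\section{Holonomy}

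We now explain why the Atiyah bundle has no quotient of degree zero when $K$ is
the complexified holonomy group.

\subsection{Subsheaves of degree zero}

Let $Y$ be a compact K\"ahler manifold and let $E$ be a holomorphic vector
bundle on $Y$ with a Hermite-Einstein metric. We assume that the holonomy group
$U$ of the Chern connection is compact and connected, and we denote by $K$ its
complexification. The holonomy bundle defines a holomorphic reduction $\cP$ of
the structure group of $E$ to $K$. The bundle $\ad(\cP)$ is a parallel subbundle
of $\End(E)$. It is therefore Hermite-Einstein of degree zero.

We shall use the theorem of S.~Kobayashi and M.~L\"ubke in the following form
\cite[Section V.8]{kobayashi}: a Hermite-Einstein bundle is semistable, and a
saturated subsheaf with the same slope is a parallel subbundle.

\begin{lemm}
\label{lemm-hol}
Let $\fh\subset\ad(\cP)$ be a saturated subsheaf of degree zero. Then $\fh$ is a
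subbundle. If the Atiyah class of $\cP$ vanishes in
$H^1(Y,\Omega_Y\otimes(\ad(\cP)/\fh))$, then $\fh=\ad(\cP)$.
\end{lemm}

\begin{proo}
By the result just recalled, we have a parallel holomorphic decomposition
$\ad(\cP)=\fh\oplus\fh^\perp$. The curvature $R$ is a $(1,1)$-form with values
in $\ad(\cP)$, which represents the Atiyah class up to a non zero constant
\cite{atiyah}. It is harmonic: the Bianchi identity and the K\"ahler identities
express $\bar\partial^*R$ in terms of the covariant derivative of the
contraction $\Lambda R$, and $\Lambda R$ is a constant scalar.

The component of $R$ in $\fh^\perp$ is thus harmonic. By hypothesis it is
$\bar\partial$-exact, so it vanishes. By the Ambrose-Singer theorem \cite{AS},
the Lie algebra of $U$ is spanned by the parallel transports of the values of
$R$ to the base point $y$. As $\fh$ is parallel, these lie in $\fh_y$. Hence
$\fh_y$ is the Lie algebra of $K$.
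\end{proo}

\subsection{The holonomy of a homogeneous space}

\begin{nota}
\label{nota-K}
Let $F$ be a rational homogeneous space under a simple group, and let $y\in F$.
If $F$ is isomorphic to a Hermitian symmetric space, we denote by $K(F)$ the
image in $GL(T_yF)$ of the stabiliser of $y$ in $\Aut^\circ(F)$. Otherwise we
set $K(F)=GL(T_yF)$. In both cases $K(F)$ is connected and reductive, and $T_F$
has an $\Aut^\circ(F)$-invariant reduction $\cP_F$ to $K(F)$.
\end{nota}

For a projective space we have $K(F)=GL(T_yF)$. So $K(F)$ is a proper subgroup
only when $F$ is Hermitian symmetric of rank at least two.

\begin{fact}
\label{fact-berger}
The variety $F$ has a K\"ahler-Einstein metric whose holonomy group is compact,
connected and irreducible, and whose complexified holonomy bundle is $\cP_F$.
\end{fact}

\begin{proo}
The variety $F$ is simply connected and has a K\"ahler-Einstein metric of
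positive Ricci curvature \cite[Chapter 8]{besse}. If the holonomy were
reducible, then $F$ would be a non trivial product of complex manifolds, by de
Rham's theorem. The simple group $L$ acting on $F$ would act on both factors, so
it would be transitive on a product $L/P_1\times L/P_2$, with $P_1$ and $P_2$
proper parabolic subgroups containing the same Borel subgroup. This is
impossible, because the sum of their Lie algebras does not contain the lowest
root space.

If the metric is symmetric, then $F$ is an irreducible Hermitian symmetric
space, and its holonomy group is the connected isotropy group. Otherwise, by
Berger's theorem, the holonomy group is $U(m)$, $SU(m)$ or $Sp(m/2)$, where
$m=\dim F$. The last two cases are Ricci flat, so the group is $U(m)$. We refer
to \cite[Chapter 10]{besse} for these results.
\end{proo}

\section{Varieties of Picard number one}

In this section $X$ is a Fano manifold of dimension $n$ and Picard number one.
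Degrees are taken with respect to the ample generator of ${\rm Pic}(X)$, and we
denote by $c_1$ the index of $X$.

\subsection{Balanced tangent bundles}

\begin{prop}
\label{prop-pic1}
Assume that $T_X$ has a Hermite-Einstein metric with holonomy group $U(n)$. Let
$\cM$ be a good family of curves of degree $d\geq n^4$. Then $f^*T_X$ is
balanced for $f$ general in $\cM$.
\end{prop}

\begin{proo}
Let $\cP$ be the frame bundle of $T_X$, and let $N$ be a non zero torsion free
quotient of $\At(\cP)$. By Proposition \ref{prop-criterion}, it suffices to show
that $\deg N>0$: the determinant of $N$ is then a positive multiple of the ample
generator, and has degree at least $d$ on the curves of $\cM$.

Let $N_1$ be the image of $\ad(\cP)$ in $N$. We have $\deg N_1\geq0$, because
$\ad(\cP)$ is semistable of degree zero. The sheaf $N/N_1$ is a quotient of
$T_X$, which is semistable of positive slope. Hence $\deg(N/N_1)\geq0$, with
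equality only if $N/N_1$ is supported in codimension at least two.

Assume that $\deg N\leq0$, so that both inequalities are equalities. The kernel
$\fh$ of $\ad(\cP)\to N_1$ is saturated of degree zero, thus $N_1$ is locally
free by Lemma \ref{lemm-hol}. Since $N$ is torsion free and agrees with $N_1$ in
codimension one, we get $N=N_1$. The map $\At(\cP)\to N=\ad(\cP)/\fh$ then
splits the push-out of (\ref{eq-atiyah}) along $\ad(\cP)\to\ad(\cP)/\fh$. Lemma
\ref{lemm-hol} gives $N=0$, a contradiction.
\end{proo}

Theorem \ref{theo-un} follows from this proposition and from Facts
\ref{fact-good} and \ref{fact-berger}. For varieties which are not homogeneous
we obtain:

\begin{theo}
\label{theo-fano}
Let $X$ be a Fano manifold of dimension $n$ and Picard number one, with stable
tangent bundle. Assume that $X$ is not a Hermitian symmetric space of rank at
least two. Then $f^*T_X$ is balanced for $f$ general in any good family of
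curves of degree at least $n^4$.
\end{theo}

\begin{proo}
A stable bundle has a Hermite-Einstein metric \cite{UY}. Its holonomy group is
connected because $X$ is simply connected, and irreducible because $T_X$ is
stable. A connected irreducible Lie subgroup of $U(n)$ is closed. So $T_X$ has a
holomorphic reduction to a connected, irreducible and reductive subgroup
$K\subset GL_n$.

J.-M.~Hwang and N.~Mok proved in \cite{HM} that a uniruled projective manifold
with such a reduction, with $K\neq GL_n$, is an irreducible Hermitian symmetric
space of rank at least two. Therefore $K=GL_n$, and Proposition \ref{prop-pic1}
applies.
\end{proo}

\subsection{Curves through general points}

Let $t_1,\dots,t_m$ be distinct points of $\pu$. We denote by
$\ev_m:\cM_d\to X^m$ the map $f\mapsto(f(t_1),\dots,f(t_m))$.

\begin{coro}
\label{coro-points}
Let $X$ be as in Theorem \ref{theo-un}.

(\i) For $d\geq n^4$ and for all $m$, the image of $\ev_m$ has dimension
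$\min(n+c_1d,\,mn)$.

(\i\i) If $(m-1)n\geq c_1n^4$, then the least degree of a morphism sending
$t_1,\dots,t_m$ to $m$ general points of $X$ is $\lceil(m-1)n/c_1\rceil$.
\end{coro}

\begin{proo}
The variety $\cM_d$ has dimension $n+c_1d$. The kernel and the cokernel of the
differential of $\ev_m$ at $f$ are $H^0(f^*T_X(-m))$ and $H^1(f^*T_X(-m))$. When
$f^*T_X$ is balanced, one of them vanishes. This proves (\i) by generic
smoothness. In any degree, $\ev_m$ can be dominant only if $c_1d\geq(m-1)n$, so
(\i\i) follows from (\i).
\end{proo}

\subsection{Hermitian symmetric spaces}

To complete the picture we recall the case of the symmetric spaces, where no
assumption on the degree is needed (compare \cite{woodward} and \cite{mandal}).
We write $X=G/P$ with $G=\Aut^\circ(X)$. Then $K=K(X)$ is a Levi subgroup of
$P$. We denote by $\alpha$ the simple root defining $P$.

\begin{prop}
\label{prop-sym}
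Let $X$ be an irreducible Hermitian symmetric space of compact type, and let $f$
be general of degree $d$. Then $f^*\cP_X$ is the rigid $K$-bundle of topological
type $d\alpha^\vee$. If $X$ is not a projective space, then $f^*T_X$ is
unbalanced for infinitely many $d$.
\end{prop}

\begin{proo}
Let $\fu$ be the nilradical of $\fp$. We have $\At(\cP_X)=G\times_P(\fg/\fu)$.
This bundle is globally generated, so its pull-back to $\pu$ has no $H^1$. The
first assertion follows from Lemma \ref{lemm-ks}.

There is an integer $e>0$ such that $e\alpha^\vee$ is congruent, modulo the
coroots of $K$, to a central cocharacter of $K$. The centre acts on $\fg/\fp$ by
scalars. By Remark \ref{rema-rigid}, the generic bundles $f^*T_X$ in degrees $d$
and $d+e$ thus differ by a twist.

Finally, on a line we have $a_n\geq2$, since $T_\pu$ embeds in $f^*T_X$. If this
bundle is balanced, then $c_1\geq n+1$, and $X$ is a projective space by
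\cite{KO}.
\end{proo}

The splitting type is obtained by evaluating the cocharacter of Remark
\ref{rema-rigid} on the weights of $\fg/\fp$. It is given in the following
array, where $A_{r,e}$ is the balanced bundle of rank $r$ and degree $e$.

$$\begin{array}{c|c|c}
X & d & f^*T_X\\
\hline
\textrm{Grassmannian }\mathbb G(k,m) & \textrm{any} & A_{k,d}\otimes A_{m-k,d}\\
\textrm{Lagrangian Grassmannian }C_m/P_m & \textrm{any} & S^2A_{m,d}\\
\textrm{Spinor variety }D_m/P_m & \textrm{any} & \wedge^2A_{m,2d}\\
\hline
\textrm{Quadric of dimension }n & \textrm{even} & \cO(d)^n\\
 & \textrm{odd} & \cO(d-1)\oplus\cO(d)^{n-2}\oplus\cO(d+1)\\
\hline
E_6/P_1 & 4k & \cO(3k)^{16}\\
 & 4k+1 & \cO(3k)^5\oplus\cO(3k+1)^{10}\oplus\cO(3k+2)\\
 & 4k+2 & \cO(3k+1)^8\oplus\cO(3k+2)^8\\
 & 4k+3 & \cO(3k+1)\oplus\cO(3k+2)^{10}\oplus\cO(3k+3)^5\\
\hline
E_7/P_7 & 3k & \cO(2k)^{27}\\
 & 3k+1 & \cO(2k)^{10}\oplus\cO(2k+1)^{16}\oplus\cO(2k+2)\\
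 & 3k+2 & \cO(2k)\oplus\cO(2k+1)^{16}\oplus\cO(2k+2)^{10}\\
\hline
\end{array}$$

\section{Homogeneous spaces of arbitrary Picard number}
\label{section-general}

We now let $X=G/P$ be any rational homogeneous space, of dimension $n$. The
fibrations of $X$ may prevent $f^*T_X$ from being balanced, and we first
describe their effect.

\subsection{Chambers}

\begin{nota}
(\i) For parabolic subgroups $Q\subsetneq R$ containing $P$, we denote by
$T_{R/Q}$ the relative tangent bundle of $G/Q\to G/R$. We use the same notation
for its pull-back to $X$, and the same letter for a class of curves on $X$ and
for its image in $G/Q$.

(\i\i) The slope of a bundle $V$ is
$\mu_\beta(V)=c_1(V)\cdot\beta/{\rm rk}(V)$. A homogeneous bundle $V$ on $G/Q$
is called \emph{$\beta$-semistable} if no homogeneous subbundle of $V$ on $G/Q$
has a larger slope.
\end{nota}

\begin{lemm}
\label{lemm-ss}
Let $\beta$ be an integral effective class and let $V=T_{R/Q}$, considered on
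$G/Q$.

(\i) If $V$ is $\beta$-semistable, then $V$ has no gap on a general curve of
class $\beta$ in $G/Q$. Moreover, every homogeneous quotient $N$ of $\End(V)$
satisfies $c_1(N)\cdot\beta\geq0$.

(\i\i) Assume that $\mu_\beta(V)\geq0$ and that
$\mu_\beta(T_{R'/Q})\leq\mu_\beta(V)$ for all parabolic subgroups $R'$ with
$Q\subsetneq R'\subset R$. Then $V$ is $\beta$-semistable.
\end{lemm}

\begin{proo}
Let $f_k$ be a general morphism of class $k\beta$ from $\pu$ to $G/Q$. By Lemma
\ref{lemm-gap}, a gap in the pull-back of a homogeneous bundle gives a
homogeneous subbundle of larger slope. So the pull-back by $f_k$ of a
$\beta$-semistable bundle has no gap.

(\i) It follows that the summands of $f_k^*\End(V)$ have degree at least $-n$.
The same holds for the quotient $f_k^*N$. Thus $k\,c_1(N)\cdot\beta\geq-n^3$ for
all $k$, and we get $c_1(N)\cdot\beta\geq0$.

(\i\i) Assume that $V$ is not semistable. Let $W$ be a homogeneous subbundle of
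maximal slope $\mu$, so that $\mu>\mu_\beta(V)\geq0$. The bundle $W$ is
semistable, thus the summands of $f_k^*W$ have degree at least $k\mu-n$.

The homogeneous subbundles of $V/W$ have slope at most $\mu$. By Lemma
\ref{lemm-gap}, the summands of $f_k^*(V/W)$ lying above the last gap (all of
them, if there is no gap) come from such a subbundle. Hence all summands of
$f_k^*(V/W)$ have degree at most $k\mu+n$.

Write the fibre of $W$ at the base point as $\fw/\fq$, where $\fq$ is the Lie
algebra of $Q$. The Lie bracket induces a morphism of homogeneous bundles
$\wedge^2W\to V/W$. For $k$ large we have $2(k\mu-n)>k\mu+n$, so this morphism
vanishes along $f_k$, and therefore everywhere. Thus $\fw$ is a subalgebra
containing $\fq$. It is parabolic, so $W=T_{R'/Q}$ for some $R'$, contrary to
the hypothesis.
\end{proo}

\begin{defi}
\label{defi-chamber}
Let $P=Q_0\subsetneq Q_1\subsetneq\cdots\subsetneq Q_s=G$ be a chain of
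parabolic subgroups. We set
$$X_i=G/Q_{i-1},\qquad F_i=Q_i/Q_{i-1},\qquad V_i=T_{Q_i/Q_{i-1}}.$$
Let $\cC$ be the cone of effective classes $\beta\in H_2(X,\mathbb R)$ such that
\begin{itemize}
\item $\mu_\beta(V_1)\geq\mu_\beta(V_2)\geq\cdots\geq\mu_\beta(V_s)$;
\item $\mu_\beta(T_{R/Q_{i-1}})\leq\mu_\beta(V_i)$ for all $i$ and all parabolic
subgroups $R$ with $Q_{i-1}\subsetneq R\subset Q_i$.
\end{itemize}
This is a closed rational polyhedral cone. We call it a \emph{chamber} if its
interior is not empty.
\end{defi}

These inequalities are explicit, since $c_1(T_{R/Q})$ is given by the sum of the
positive roots of the Levi subgroup of $R$ which are not roots of the Levi
subgroup of $Q$.

\begin{prop}
\label{prop-chamber}
(\i) The chambers cover the cone of effective classes.

(\i\i) Let $\cC$ be a chamber and let $\beta\in\cC$ be integral. Then $V_i$ is
$\beta$-semistable on $X_i$, with non negative slope.

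(\i\i\i) For a chamber, each $F_i$ is homogeneous under a simple group.
\end{prop}

\begin{proo}
(\i) Let $\beta$ be effective. We construct a chain by induction, choosing for
$Q_i$ a parabolic subgroup $R\supsetneq Q_{i-1}$ for which
$\mu_\beta(T_{R/Q_{i-1}})$ is maximal. The second set of inequalities holds by
construction. The first one follows because $T_{Q_{i+1}/Q_{i-1}}$ is an
extension of $V_{i+1}$ by $V_i$. So the finitely many closed cones $\cC$ cover
the effective cone, and those with empty interior may be omitted.

(\i\i) The bundle $V_s$ is the tangent bundle of $X_s$, so
$\mu_\beta(V_i)\geq\mu_\beta(V_s)\geq0$. We conclude by Lemma
\ref{lemm-ss}(\i\i).

(\i\i\i) Otherwise, the Levi subgroup of $Q_i$ has at least two simple factors
acting non trivially on $F_i$. We then have
$F_i=R'/Q_{i-1}\times R''/Q_{i-1}$ and
$V_i=T_{R'/Q_{i-1}}\oplus T_{R''/Q_{i-1}}$, for two intermediate parabolic
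subgroups $R'$ and $R''$. The two summands must have the same slope on $\cC$.
Their first Chern classes are not proportional, because on $R'/Q_{i-1}$ the
first one is ample and the second one is trivial, and conversely on
$R''/Q_{i-1}$. Hence $\cC$ lies in a hyperplane, a contradiction.
\end{proo}

\subsection{The splitting type in a chamber}

Let us fix a chamber $\cC$. The group $Q_{i-1}$ acts on the tangent space of
$F_i$ at its base point through the group $K_i=K(F_i)$ of Notation \ref{nota-K}.
This gives a homogeneous reduction $\cP_i=G\times_{Q_{i-1}}K_i$ of the structure
group of $V_i$ on $X_i$. Its restriction to $F_i\subset X_i$ is $\cP_{F_i}$.

\begin{lemm}
\label{lemm-positive}
Let $N$ be a non zero homogeneous quotient of the Atiyah bundle $\At(\cP_i)$ on
$X_i$. Then $c_1(N)$ is non negative on $\cC$ and positive on its interior.
\end{lemm}

\begin{proo}
Let $N_1$ be the image of $\ad(\cP_i)$ in $N$ and let $N_2=N/N_1$. Since
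$\ad(\cP_i)$ is a homogeneous direct summand of $\End(V_i)$, the bundle $N_1$ is
a homogeneous quotient of $\End(V_i)$. By Proposition \ref{prop-chamber}(\i\i)
and Lemma \ref{lemm-ss}(\i), its first Chern class is non negative on $\cC$. The
bundle $N_2$ is a quotient of $T_{X_i}$. It is globally generated, so $c_1(N_2)$
is also non negative on $\cC$.

Assume that $c_1(N)$ vanishes at an interior point of $\cC$. Then the linear
forms $c_1(N_1)$ and $c_1(N_2)$ vanish at this point, and hence identically. A
globally generated bundle with zero first Chern class is trivial, and $X_i$ has
no non zero holomorphic $1$-form. Therefore $N_2=0$.

We may thus write $N=\ad(\cP_i)/\fh$, where $\fh$ is a subbundle with
$c_1(\fh)=0$. The map $\At(\cP_i)\to N$ splits the push-out of (\ref{eq-atiyah})
along $\ad(\cP_i)\to N$. In other words, the Atiyah class of $\cP_i$ vanishes in
$H^1(X_i,\Omega_{X_i}\otimes N)$. By restriction, the Atiyah class of
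$\cP_{F_i}$ vanishes in $H^1(F_i,\Omega_{F_i}\otimes N|_{F_i})$. By Proposition
\ref{prop-chamber}(\i\i\i) and Fact \ref{fact-berger}, Lemma \ref{lemm-hol}
applies on $F_i$. It gives $N|_{F_i}=0$, a contradiction.
\end{proo}

\begin{theo}
\label{theo-general}
Let $\cC$ be a chamber, let $\beta_0$ be an integral class in its interior, and
let $\beta$ be an integral class in $n^4\beta_0+\cC$. For a general morphism
$f:\pu\to X$ of class $\beta$, we have
$$f^*T_X\simeq f^*V_1\oplus\cdots\oplus f^*V_s,$$
and $f^*V_i$ is associated with the rigid $K_i$-bundle of the topological type
determined by $\beta$. In particular $f^*V_i$ is balanced, except possibly when
$F_i$ is a Hermitian symmetric space of rank at least two.
\end{theo}

\begin{proo}
Let $r_i$ be the rank of $V_i$. For $i<s$, the linear form
$\gamma\mapsto\mu_\gamma(V_i)-\mu_\gamma(V_{i+1})$ is non zero, since on $F_i$
the class $c_1(V_i)$ is ample and the class $c_1(V_{i+1})$ is trivial. This form
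is non negative on $\cC$, so it is positive at $\beta_0$. Its value there is
then at least $1/(r_ir_{i+1})$. As $r_i+r_{i+1}\leq n$, we get
\begin{equation}
\label{eq-pentes}
\mu_\beta(V_i)-\mu_\beta(V_{i+1})\geq\frac{n^4}{r_ir_{i+1}}\geq4n^2.
\end{equation}

Let $f_i:\pu\to X_i$ be the composition of $f$ with the projection. We prove by
induction on $i$ that $f_i$ is a general morphism of its class, that is, that
the map $f\mapsto f_i$ is dominant. This is clear for $i=1$. Assume that it
holds for some $i<s$. By Proposition \ref{prop-chamber}(\i\i) and Lemma
\ref{lemm-ss}(\i), the bundle $f_i^*V_i$ has no gap. By (\ref{eq-pentes}) its
slope is at least $4n^2$, so that $H^1(f_i^*V_i)=0$. Since $V_i$ is the relative
tangent bundle of $X_i\to X_{i+1}$, the map
$$H^0(f_i^*T_{X_i})\to H^0(f_{i+1}^*T_{X_{i+1}})$$
is surjective. This is the differential of $f_i\mapsto f_{i+1}$, and the claim
follows for $i+1$.

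By Lemma \ref{lemm-positive}, every non zero homogeneous quotient $N$ of
$\At(\cP_i)$ satisfies
$$c_1(N)\cdot\beta\geq n^4\,c_1(N)\cdot\beta_0\geq n^4\geq(\dim X_i)^4.$$
Proposition \ref{prop-criterion}, applied on $X_i$, shows that $f_i^*\cP_i$ is
rigid.

It remains to split the filtration of $f^*T_X$ by the subbundles $f^*T_{Q_i/P}$,
whose successive quotients are the $f^*V_i=f_i^*V_i$. None of these quotients
has a gap. By (\ref{eq-pentes}), for $i<j$, every summand of $f^*V_i$ thus has
larger degree than every summand of $f^*V_j$. Hence
${\rm Ext}^1(f^*V_j,f^*V_i)=0$, and the filtration splits.
\end{proo}

\subsection{An example}

Let $X$ be the variety of complete flags in $\mathbb C^3$. We write a class as a
pair $(a,b)$, where $a$ and $b$ are the degrees of its two projections to
$\p^2$. The two relative tangent bundles have degrees $2a-b$ and $2b-a$, and
$T_X$ has degree $2a+2b$. There are three chambers. The fibres $F_i$ are
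projective spaces or $X$ itself, so all the $f^*V_i$ are balanced. For
$(a,b)\in81\beta_0+\cC$, Theorem \ref{theo-general} gives:

$$\begin{array}{c|c|c|c}
\cC & \beta_0 & F_1,\dots,F_s & f^*T_X\\
\hline
4a\geq5b\geq0 & (2,1) & \pu,\ \p^2 & \cO(2a-b)\oplus A_{2,3b}\\
4a\leq5b\textrm{ and }4b\leq5a & (1,1) & X & A_{3,2a+2b}\\
4b\geq5a\geq0 & (1,2) & \pu,\ \p^2 & \cO(2b-a)\oplus A_{2,3a}\\
\hline
\end{array}$$

\end{document}
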